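\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathbf{1}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\KS}{\boldsymbol{\delta}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{A pathwise proof of the normal approximation bounds for
Kabanov--Skorohod integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Last, Molchanov and Schulte bounded the Wasserstein and Kolmogorov
distances between a Kabanov--Skorohod integral on a Poisson space and a
normal random variable in terms of differences of the integrand. We give
a short proof of their theorem. Once the integral is written as an
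improper pathwise integral, the calculus that is needed reduces to
elementary algebra and the Mecke formula. The proof dispenses with two of
the original integrability assumptions and gives smaller constants for
the Kolmogorov distance.
\end{abstract}

\noindent
{\bf Keywords:} Kabanov--Skorohod integral, Mecke formula, Poisson
process, Stein's method

\smallskip\noindent
{\bf AMS MSC 2020:} Primary: 60F05; secondary: 60G55, 60H07

\section{Introduction}

Fix a $\sigma$-finite measure space $(\BX,\mathcal X,\lambda)$ and a
Poisson process $\eta$ with intensity measure $\lambda$. We regard $\eta$
as a random element, with law $\BP_\eta$, of the space $\bN$ of
$\sigma$-finite counting measures on $\BX$, and we abbreviate
$\lambda(dx)$ to $dx$. The \emph{Kabanov--Skorohod integral}
(KS-integral) $\KS$ is the adjoint of the difference operator on
$L^2(\BP_\eta)$. For a function $u\colon\bN\times\BX\to\R$ that lies both
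in its domain and in $L^1(\BP_\eta\otimes\lambda)$, one has almost surely
\begin{equation}\label{path}
  \KS(u)=\int u_y(\eta-\delta_y)\,\eta(dy)-\int u_y(\eta)\,dy,
\end{equation}
where $\delta_y$ is the unit mass at $y$; see \cite[Theorem~6]{Last}.

The Malliavin--Stein method for Poisson functionals was introduced in
\cite{PSTU} and adapted to the Kolmogorov distance in
\cite{Schulte,ET,LPY}. It leads to second order Poincar\'e inequalities
\cite{LPS,Tr,TY}, which control the distance from a functional $X$ to the
normal law by moments of the first two differences of $X$. When
$X=\KS(G)$, these differences again contain KS-integrals, and so does the
general bound of Torrisi \cite[Theorem~3.1]{Torrisi}. Last, Molchanov and
Schulte \cite[Theorem~2.1]{LMS} obtained bounds in which only $G$ and its
differences occur. We know of no proof of their theorem other than the
original one. The purpose of this note is to give a simpler proof.

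The proof in \cite{LMS} removes the KS-integrals one at a time by
integration by parts. It rests on three extensions of that formula and on
a commutation rule, which are derived from chaos expansions and a density
argument, and each use of them calls for its own integrability check. We
make three changes.

First, we represent $\KS(G)$ by \eqref{path} even when $G$ is not
integrable, as a limit along sets of finite measure. The commutation rule
then follows by subtraction and can be iterated without any hypothesis.
In consequence, the domain of the difference operator plays no role, and
the assumptions of \cite{LMS} on the second and third differences of $G$
disappear.

Second, for the Wasserstein distance we take absolute values at once. In
\cite[Remark~2.4]{LMS} a KS-integral inside an absolute value is regarded
as an obstacle, and the proof there avoids it by three Taylor expansions,
each followed by an integration by parts. For a pathwise integral, the
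triangle inequality and the Mecke formula give the weighted bound
\eqref{weighted} below, which replaces all three steps and needs no
integrability.

Third, we split $G_xD_xX$ and $|G_x|D_xX$ pathwise, before any test
function appears. The chain of first and second order integrations by
parts used in \cite{LMS} for the Kolmogorov distance then shrinks to one
application of the Mecke formula and the triangle inequality.

The ingredients are not new. The duality for the pathwise integral and
its commutation and product rules are classical for sufficiently
integrable integrands, see \cite{Picard,Privault}. The Mecke formula was
used to relax domain conditions in the Malliavin--Stein method in
\cite{DP}, and unweighted $L^p$-bounds for KS-integrals, $1\le p\le2$,
are given in \cite{Tr}. We enter Stein's method as in \cite{Torrisi,LMS}
and group the error terms essentially as in \cite{LMS}. The monotonicity
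argument for the Kolmogorov distance is due to Shao and Zhang \cite{SZ}
and, on the Poisson space, to Lachi\`eze-Rey, Peccati and Yang
\cite{LPY}. Besides \eqref{path}, we quote only the Mecke formula, the
isometry for $\KS$, the Poincar\'e inequality and the standard bounds on
solutions of Stein's equation. All of these are also quoted in
\cite{LMS}.

The theorem is stated in Section~\ref{s:main}. Section~\ref{s:pre}
contains the pathwise calculus, and Sections~\ref{s:W} and~\ref{s:K}
treat the two distances.

\section{Main result}\label{s:main}

Let $N$ be a standard normal random variable with distribution function
$\Phi$. The \emph{Wasserstein distance} $d_W(X,N)$ is the supremum of
$|\BE h(X)-\BE h(N)|$ over all $1$-Lipschitz functions $h$, and the
\emph{Kolmogorov distance} is
$d_K(X,N):=\sup_t|\BP(X\le t)-\Phi(t)|$.

All functions are assumed measurable, and the argument $\eta$ is usually
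omitted. For $H\colon\bN\to\R$ put
\[
  H^x:=H(\eta+\delta_x),\qquad D_xH:=H^x-H,\qquad D^2_{x,y}H:=D_yD_xH.
\]
For a function $u$ on $\bN\times\BX^k$, $k\ge0$, we write $\|u\|_1$ and
$\|u\|_2$ for its norms in $L^1$ and $L^2$ of $\BP_\eta\otimes\lambda^k$.
Here $Du$ and $D^2u$ count as functions on $\bN\times\BX^{k+1}$ and
$\bN\times\BX^{k+2}$.

Throughout, $G\colon\bN\times\BX\to\R$ satisfies
\begin{equation}\label{A}
  \|G\|_2+\|DG\|_2<\infty ,
\end{equation}
so that $X:=\KS(G)$ is defined. Set
\begin{align*}
  a_{x,y}&:=D_xG_y\,D_yG_x, &
  b_{x,y}&:=G_x^y\,D_xG_y, &
  c_{x,y}&:=|G_x^y|\,D_xG_y,\\
  \bar b_y&:=\int b_{x,y}\,dx, &
  p_x&:=G_x|G_x|, &
  q_x&:=\int D_xG_y\,D_y|G_x|\,dy .
\end{align*}
The Kolmogorov bound is stated under the further conditions
\begin{gather}
  \BE\iint|G_x\,D_xG_y|\,dx\,dy<\infty,\label{B}\\
  \|Dp\|_2+\|Dq\|_2<\infty.\label{C}
\end{gather}
Since $G_x^y=G_x+D_yG_x$ and $|G_x^y|=|G_x|+D_y|G_x|$, the nine error
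terms of \cite{LMS} are
\begin{align*}
  T_1&:=\bigg(\BE\int\Big(\int D_z(G_x^2)\,dx\Big)^2dz\bigg)^{1/2},\\
  T_2&:=\bigg(\BE\int\Big(\iint D_za_{x,y}\,dx\,dy\Big)^2dz\bigg)^{1/2},\\
  T_3&:=\BE\int|G_x|^3\,dx,\\
  T_4&:=\BE\iint\Big(3|a_{x,y}G_x|+|a_{x,y}D_yG_x|+2G_x^2|D_xG_y|\\
     &\hspace{3cm}+|b_{x,y}|\big(2|G_y|+|D_xG_y+D_yG_x|\big)\Big)\,dx\,dy,\\
  T_5&:=\BE\iiint\Big(2\big(|D_yG_z|+|D^2_{x,y}G_z|\big)
         \big(|D_zb_{x,y}|+2|b_{x,y}|\big)\\
     &\hspace{3cm}+|D_xG_z|\big(|D_za_{x,y}|+2|a_{x,y}|\big)\Big)\,dx\,dy\,dz,\\
  T_6&:=\big(\|\bar b\|_2^2+\|D\bar b\|_2^2\big)^{1/2},\\
  T_7&:=\Big(\|p\|_2^2+\BE\iint D_xp_y\,D_yp_x\,dx\,dy\Big)^{1/2},\\
  T_8&:=\Big(\|q\|_2^2+\BE\iint D_xq_y\,D_yq_x\,dx\,dy\Big)^{1/2},\\
  T_9&:=\big(3\|c\|_2^2+3\|Dc\|_2^2+2\|D^2c\|_2^2\big)^{1/2}.
\end{align*}

\begin{theorem}\label{main}
Let $G$ satisfy \eqref{A}, and let $X=\KS(G)$ have $\BE X^2=1$. Then
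\begin{equation}\label{W}
  d_W(X,N)\le T_1+T_2+T_3+T_4+T_5 .
\end{equation}
If \eqref{B} and \eqref{C} hold as well, then
\begin{equation}\label{K}
  d_K(X,N)\le T_1+T_2+T_6+T_7+T_8+T_9 .
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains \cite[Theorem~2.1]{LMS}. Our conditions
\eqref{A}--\eqref{C} are (2.2), (2.3) and (2.7)--(2.9) of that paper. Its
conditions (2.4) and (2.5), on the square integrability of the second and
third differences of $G$, are not needed. Its Kolmogorov bound has a
factor $2$ in front of $T_7+T_8+T_9$, which we save merely by centring
the function $\psi$ in Section~\ref{s:K}.
\end{remark}

\section{Preliminaries}\label{s:pre}

Only the law of $\eta$ matters, so we may take $\eta$ to be a countable
sum of unit masses \cite[Corollary~3.7]{LP}. The \emph{Mecke formula}
\cite[Theorem~4.1]{LP} states that
\[
  \BE\int F(\eta,y)\,\eta(dy)=\BE\int F(\eta+\delta_y,y)\,dy,
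  \qquad F\colon\bN\times\BX\to[0,\infty].
\]
Taking for $F$ the indicator of a $\BP_\eta$-null set shows that an
almost sure property of $\eta$ is, for almost every $y$, an almost sure
property of $\eta+\delta_y$. We may therefore apply $D_y$ to almost sure
identities and move it inside $\lambda$-integrals that converge
absolutely almost surely. Identities below hold almost surely and for
almost all values of their free variables. Functions are set to zero on
the null sets where they are undefined.

The \emph{isometry} \cite[Proposition~2.3]{LPS} states that every
$u\colon\bN\times\BX\to\R$ with $\|u\|_2+\|Du\|_2<\infty$ is in the
domain of $\KS$, and that
\begin{equation}\label{iso}
  \|\KS(u)\|_2^2=\|u\|_2^2+\BE\iint D_xu_y\,D_yu_x\,dx\,dy
  \le\|u\|_2^2+\|Du\|_2^2 .
\end{equation}
The \emph{Poincar\'e inequality} \cite[Corollary~1]{Last} states that
$\|H-\BE H\|_2\le\|DH\|_2$ for every $H\in L^1(\BP_\eta)$. Since
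$\|a\|_1\le\|DG\|_2^2$, it applies to both summands of
\[
  V:=\int v_x\,dx=\int G_x^2\,dx+\iint a_{x,y}\,dx\,dy,
  \qquad\text{where } v_x:=G_x^2+\int a_{x,y}\,dy .
\]
As $\BE V=\BE X^2$ by \eqref{iso}, this gives
\begin{equation}\label{V}
  \|1-V\|_1\le T_1+T_2\qquad\text{if }\BE X^2=1 .
\end{equation}

We now introduce the improper pathwise integral. Choose measurable sets
$B_n\uparrow\BX$ with $\lambda(B_n)<\infty$ and put\footnote{No
regularity of $\BX$ is needed for these to be measurable functions of
$\eta$. Indeed, $u_y(\mu)$ depends only on $\mu(C)$ and $\I_C(y)$ for
countably many $C\in\mathcal X$, and replacing $\mu(C)$ by
$(\mu(C)-\I_C(y))^+$ gives a jointly measurable version of
$u_y(\mu-\delta_y)$.}
\[
  J_n(u):=\int_{B_n}u_y(\eta-\delta_y)\,\eta(dy)-\int_{B_n}u_y\,dy,
  \qquad J(u):=\lim_{n\to\infty}J_n(u).
\]
We say that $J(u)$ \emph{exists} if, almost surely, all these integrals
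converge absolutely and the limit exists in $\R$. If $\|u\|_1<\infty$,
then by the Mecke formula $J(u)$ exists, equals the right-hand side of
\eqref{path} and has mean zero.

If $\|u\|_2+\|Du\|_2<\infty$, then $\I_{B_n}u$ is integrable, so
\eqref{path} gives $J_n(u)=\KS(\I_{B_n}u)$. This tends to $\KS(u)$ in
$L^2$, by \eqref{iso} applied to $u-\I_{B_n}u$. Hence $J(u)=\KS(u)$ for
such $u$, provided that $J(u)$ exists. In particular,
\begin{equation}\label{L2}
  \|J(u)\|_2^2\le\|u\|_2^2+\|Du\|_2^2
  \qquad\text{whenever $J(u)$ exists.}
\end{equation}
We pass to a subsequence of $(B_n)$ along which $J_n(G)$ converges almost
surely. From now on, therefore, $X=J(G)$.

\begin{lemma}\label{rules}
Suppose that $J(u)$ exists, and let $H\colon\bN\to\R$.
\begin{itemize}
\item[\rm(i)] For almost every $x$, the integral $J(D_xu)$ exists and
  $D_xJ(u)=u_x+J(D_xu)$.
\item[\rm(ii)] With both sides possibly infinite,
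  \begin{equation}\label{weighted}
    \BE|HJ(u)|\le\BE\int\big(|H|+|H^y|\big)|u_y|\,dy .
  \end{equation}
\item[\rm(iii)] If the right-hand side of \eqref{weighted} is finite, then
  \[
    HJ(u)=\int u_yD_yH\,dy+J(y\mapsto H^yu_y)
    \quad\text{and}\quad
    \BE HJ(u)=\BE\int u_yD_yH\,dy .
  \]
  This applies in particular if $H$ is bounded and $\|u\|_1<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Adding a point $x\in B_n$ to $\eta$ creates the new summand $u_x$ in
$J_n(u)$ and replaces $u$ by $u^x$ everywhere else. Thus
$D_xJ_n(u)=\I_{B_n}(x)u_x+J_n(D_xu)$. The left-hand side tends to
$D_xJ(u)$, since $J_n(u)$ converges at both $\eta$ and $\eta+\delta_x$.

(ii) Apply the Mecke formula to
\[
  |HJ(u)|\le\int|H(\eta)u_y(\eta-\delta_y)|\,\eta(dy)+\int|Hu_y|\,dy .
\]

(iii) For a point $y$ of $\eta$ we have $H^y(\eta-\delta_y)=H(\eta)$. So
$HJ_n(u)$ and $J_n(y\mapsto H^yu_y)$ contain the same $\eta$-integral,
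and their difference is $\int_{B_n}u_yD_yH\,dy$. Let $n\to\infty$. The
function $y\mapsto H^yu_y$ is integrable, so its integral $J$ exists and
has mean zero.
\end{proof}

Applying Lemma~\ref{rules}(i) to $G$ and then to $D_xG$ gives
\begin{equation}\label{DX}
  D_xX=G_x+J(D_xG),\qquad
  D^2_{x,y}X=D_yG_x+D_xG_y+J(D^2_{x,y}G).
\end{equation}
The next lemma is the starting point for both distances.

\begin{lemma}\label{split}
Assume \eqref{A} and \eqref{B}, and put $r_x:=J(c_{x,\cdot})$. Then
$\|b\|_1=\|c\|_1<\infty$ and
\begin{equation}\label{key}
  G_xD_xX=v_x+J(b_{x,\cdot}),\qquad |G_x|D_xX=p_x+q_x+r_x ,
\end{equation}
where all five summands belong to $L^1(\BP_\eta\otimes\lambda)$. If
$f\colon\R\to\R$ is bounded and Lipschitz, and $f'$ is a bounded version
of its derivative, then
\begin{equation}\label{start}
  \BE Xf(X)=\BE\int A_x\,G_xD_xX\,dx,
  \qquad A_x:=\int_0^1f'(X+sD_xX)\,ds .
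\end{equation}
\end{lemma}

\begin{proof}
We have $|c_{x,y}|=|b_{x,y}|\le|G_xD_xG_y|+|a_{x,y}|$, so $b$ and $c$ are
integrable. For almost every $x$, Lemma~\ref{rules}(iii) therefore
applies to $u=D_xG$ with $H=G_x$ and with $H=|G_x|$. Together with
\eqref{DX}, this gives \eqref{key}. The summands $v$, $p$ and $q$ are
dominated by $G_x^2+\int|a_{x,y}|\,dy$, and the other two are integrable
by \eqref{weighted} with $H=1$.

Next, $D_xf(X)=A_xD_xX$, so Lemma~\ref{rules}(iii) with $u=\I_{B_n}G$
yields
\[
  \BE f(X)J_n(G)=\BE\int_{B_n}A_x\,G_xD_xX\,dx .
\]
Now \eqref{start} follows, because $J_n(G)\to X$ in $L^2$ and $G_xD_xX$
is integrable.
\end{proof}

\section{Proof for the Wasserstein distance in Theorem~\ref{main}}
\label{s:W}

By \eqref{V}, it suffices to show that every $G$ satisfying \eqref{A},
normalised or not, obeys
\begin{equation}\label{W0}
  d_W(X,N)\le\|1-V\|_1+T_3+T_4+T_5 .
\end{equation}
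In doing so we may assume \eqref{B}. Indeed, $\I_{B_n}G$ satisfies
\eqref{B} by the Cauchy--Schwarz inequality. Replacing $G$ by
$\I_{B_n}G$ only restricts all integration variables in $V$, $T_3$, $T_4$
and $T_5$ to $B_n$, and $\KS(\I_{B_n}G)\to X$ in $L^2$. So \eqref{W0}
passes to the limit.

Let $h$ be $1$-Lipschitz. By \cite[Lemma~2.4]{CGS}, Stein's equation
$f'(w)-wf(w)=h(w)-\BE h(N)$ has a bounded solution $f$ such that
$|f'|\le1$ and $f'$ is $2$-Lipschitz. Insert the first identity of
\eqref{key} into \eqref{start} and use Lemma~\ref{rules}(iii) with the
bounded function $H=A_x$. This gives
\begin{align*}
  \BE h(X)-\BE h(N)
  &=\BE f'(X)(1-V)+\BE\int\big(f'(X)-A_x\big)v_x\,dx\\
  &\qquad-\BE\iint b_{x,y}\,D_yA_x\,dx\,dy .
\end{align*}
The Lipschitz property of $f'$ implies
\[
  |f'(X)-A_x|\le|D_xX|,\qquad |D_yA_x|\le2|D_yX|+|D^2_{x,y}X| .
\]
Hence $d_W(X,N)\le\|1-V\|_1+U_1+U_2+U_3$, where
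\begin{gather*}
  U_1:=\BE\int G_x^2|D_xX|\,dx,\qquad
  U_2:=\BE\iint|a_{x,y}||D_xX|\,dx\,dy,\\
  U_3:=\BE\iint|b_{x,y}|\big(2|D_yX|+|D^2_{x,y}X|\big)\,dx\,dy .
\end{gather*}
Substitute \eqref{DX} and apply \eqref{weighted} with the weights
$H=G_x^2$, $a_{x,y}$ and $b_{x,y}$, respectively. Since
$|H|+|H^z|\le|D_zH|+2|H|$, we obtain
\begin{align*}
  U_1&\le T_3+\BE\iint|D_xG_y|\big(|D_y(G_x^2)|+2G_x^2\big)\,dx\,dy,\\
  U_2&\le\BE\iint|a_{x,y}G_x|\,dx\,dy
     +\BE\iiint|D_xG_z|\big(|D_za_{x,y}|+2|a_{x,y}|\big)\,dx\,dy\,dz,\\
  U_3&\le\BE\iint|b_{x,y}|\big(2|G_y|+|D_xG_y+D_yG_x|\big)\,dx\,dy\\
     &\qquad+\BE\iiint\big(2|D_yG_z|+|D^2_{x,y}G_z|\big)
       \big(|D_zb_{x,y}|+2|b_{x,y}|\big)\,dx\,dy\,dz .
\end{align*}
The triple integrals add up to at most $T_5$. The double integrals add up
to at most $T_4$, because $D_xG_y\,D_y(G_x^2)=a_{x,y}(2G_x+D_yG_x)$. This
proves \eqref{W0}, and hence \eqref{W}.\qed

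\section{Proof for the Kolmogorov distance in Theorem~\ref{main}}
\label{s:K}

Fix $t\in\R$. The bounded solution of Stein's equation
\[
  f'(w)=wf(w)+\I\{w\le t\}-\Phi(t),
\]
which also defines $f'(t)$, is
$f(w)=\sqrt{2\pi}\,e^{w^2/2}\Phi(w\wedge t)(1-\Phi(w\vee t))$. By
\cite[Lemma~2.3]{CGS}, it is Lipschitz with $|f'|\le1$, and $wf(w)$ is
non-decreasing in $w$. The limits of $wf(w)$ at $-\infty$ and $+\infty$
are $\Phi(t)-1$ and $\Phi(t)$. Therefore
\[
  \psi(w):=wf(w)+\I\{w>t\}-\Phi(t)
\]
is non-decreasing and $|\psi|\le1$. Up to constants, $f'$ is the
difference and $\psi$ is the sum of the same two non-decreasing
functions, so $|f'(w)-f'(w')|\le|\psi(w)-\psi(w')|$. By monotonicity,
$|A_x-f'(X)|\le|D_x\psi(X)|$ and $D_x\psi(X)\,D_xX\ge0$. With
\eqref{key}, this gives
\[
  \big|(A_x-f'(X))\,G_xD_xX\big|
  \le D_x\psi(X)\,|G_x|D_xX=D_x\psi(X)\,(p_x+q_x+r_x).
\]
Since $\|b\|_1<\infty$, Fubini's theorem applies to both integrals in
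$J(b_{x,\cdot})$, and \eqref{key} also gives
$\int G_xD_xX\,dx=V+J(\bar b)$. Stein's equation and \eqref{start} now
yield
\[
  |\BP(X\le t)-\Phi(t)|
  \le\|1-V-J(\bar b)\|_1+\BE\int D_x\psi(X)\,(p_x+q_x+r_x)\,dx .
\]
By Lemma~\ref{rules}(iii), the last term equals
$\BE\,\psi(X)\big(J(p)+J(q)+J(r)\big)$. Using \eqref{V} and $|\psi|\le1$,
we arrive at
\[
  d_K(X,N)\le T_1+T_2+\|J(\bar b)\|_2+\|J(p)\|_2+\|J(q)\|_2+\|J(r)\|_2 .
\]

It remains to read off the four norms. We have $\|J(\bar b)\|_2\le T_6$
by \eqref{L2}. By \eqref{C}, the double integrals in $T_7$ and $T_8$ are
finite. We may thus assume that $\|p\|_2$ and $\|q\|_2$ are finite, as
otherwise \eqref{K} is trivial. Then $J(p)=\KS(p)$ and $J(q)=\KS(q)$, and
\eqref{iso} gives $\|J(p)\|_2=T_7$ and $\|J(q)\|_2=T_8$. Finally,
$D_zr_x=c_{x,z}+J(D_zc_{x,\cdot})$ by Lemma~\ref{rules}(i). Repeating a
computation from \cite[Section~5]{LMS}, we apply \eqref{L2} to $r$, to
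$c_{x,\cdot}$ and to $D_zc_{x,\cdot}$, and find
\begin{align*}
  \|J(r)\|_2^2&\le\|r\|_2^2+\|Dr\|_2^2\\
  &\le\big(\|c\|_2^2+\|Dc\|_2^2\big)+2\|c\|_2^2
    +2\big(\|Dc\|_2^2+\|D^2c\|_2^2\big)=T_9^2 .
\end{align*}
This proves \eqref{K}.\qed

\end{document}
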